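\documentclass[12pt]{article}
\usepackage[a4paper, total={5.9in, 8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Lex}{\mathbf{Lex}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\begin{document}
\title{Injective $\kappa$-regular functors and the converse of Grothendieck's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

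\begin{abstract}
The classical embedding theorems for a small abelian category $\C$ come from the injective objects of $\Lex(\C,\Ab)$. We ask when the same tool is available for $\kappa$-lex functors. This leads to the converse of Grothendieck's theorem on injectives: is every locally presentable abelian category with enough injectives a Grothendieck category?

We prove that the answer depends on large cardinals. It is yes in $L$, and more generally whenever determinacy fails in $L(\mathbb R)$. It is no if there is an $\omega_1$-strongly compact cardinal. For categories having an injective cogenerator with finite endomorphism ring we find the exact set-theoretic equivalent.

As applications we characterize strongly compact cardinals by the injectivity of a single $\kappa$-regular functor, and we draw some conclusions about $\lambda$-pure-injective modules.
\end{abstract}

\tableofcontents

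\section{Introduction}

In categorical logic completeness theorems take the form of embedding theorems. A theory is replaced by a small category with some exactness properties, a model by a functor preserving them, and one proves that there are enough such functors. For the regular fragment of $L_{\kappa\kappa}$ this was done by Makkai \cite{makkai}. For weakly compact $\kappa$, Kanalas \cite{kanalas} identified the $\kappa$-regular functors on a $(\kappa,\kappa)$-coherent category with disjoint coproducts with its $Sh(B)$-valued models. He deduced that for strongly compact $\kappa$ each of them has an elementary map to a product of $\Set$-valued models. Both that paper and its sequel \cite{pure} end by asking whether the large cardinals can be avoided.

The oldest embedding theorem of the subject gives more than a supply of models. If $\C$ is a small abelian category, then there is one exact functor $E:\C\to\Ab$ which is injective among all lex functors, and every lex functor embeds in a power of $E$. The reason is that $\Lex(\C,\Ab)$ has exact directed colimits, so Grothendieck's theorem \cite{tohoku} applies. This is the route of Gabriel \cite{gabriel} and Mitchell \cite{mitchell}. In model-theoretic terms, $E$ is an algebraically compact model.

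For uncountable $\kappa$ the category $\Lex_\kappa(\C,\Ab)$ is still abelian and locally presentable, but only its $\kappa$-directed colimits have to be exact. Can it have enough injectives in a case not covered by Grothendieck's theorem? Every locally presentable abelian category is of this form, so we are asking about the following statement:
\begin{quote}
$(\mathrm G)$\quad A locally presentable abelian category with enough injectives is a Grothendieck category.
\end{quote}
Local presentability cannot be weakened to bicompleteness and the existence of a generator, as $\Ab^{op}$ shows.

We will prove that $(\mathrm G)$ is independent of ZFC, relative to the consistency of an $\omega_1$-strongly compact cardinal.

In Section 4 we show that a counterexample to $(\mathrm G)$ makes the principle $\square(\mu)$ fail at every sufficiently large regular $\mu$ (Theorem \ref{main1}). So $(\mathrm G)$ holds in $L$, and by a theorem of Steel its negation implies the axiom of determinacy in $L(\mathbb R)$. For locally $\aleph_1$-presentable categories $(\mathrm G)$ is a theorem of ZFC.

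In Section 5 we construct a counterexample from an $\omega_1$-strongly compact cardinal (Theorem \ref{example}). Its injective cogenerator $E$ has only two endomorphisms, and the canonical map $E^{(\omega)}\to E^\omega$ from the coproduct to the product is not monic. Conversely, any such category gives back an $\omega_1$-strongly compact cardinal. More generally, we determine exactly when there is a counterexample whose cogenerator has a finite endomorphism ring (Theorem \ref{main2}). Without this restriction we only have the two bounds above, and the exact strength of the failure of $(\mathrm G)$ remains open.

The method is to regard maps $E^I\to E$ as infinitary operations on $E$. Local presentability provides an injective object with operations which behave like limits along sufficiently complete filters. Exactness of directed colimits asks for operations which behave like infinite sums. A limit operation defines a finitely additive measure with values in $\End(E)$. If sums are missing, this measure is continuous enough to replace a countably complete ultrafilter in a compactness argument.

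Let us describe the closest earlier work. The description of exact directed colimits by infinite sums is due to Positselski and \v S\v tov\'\i\v cek \cite{ps}, and we use it as a black box. Neeman \cite[Appendix C]{neeman} found categories of product-preserving functors with no cogenerator. For modules, \v Saroch \cite{saroch} and Cort\'es-Izurdiaga and \v Saroch \cite{cs} used large cardinals to obtain weak forms of algebraic compactness. The latter authors also studied the existence of enough $\lambda$-pure-injective modules, assuming that $0^\sharp$ does not exist. The idea of extracting ultrafilters from homomorphisms on products goes back to \L o\'s and Eda, see \cite{em}. We are not aware of an earlier counterexample to $(\mathrm G)$, nor of a proof of $(\mathrm G)$ under any hypothesis.

Section 6 contains two applications. The first is an additive counterpart of Kanalas's embedding theorem, in which the large cardinal is shown to be necessary. The second concerns $\lambda$-pure-injective modules.

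\section{An overview of \texorpdfstring{$\kappa$}{kappa}-lex functors and compactness principles}

We work in ZFC. The letters $\kappa,\lambda,\mu,\theta$ denote infinite regular cardinals, and all filters are proper. Our reference for locally presentable categories is \cite{ar}.

\begin{definition}
A category or functor is $\kappa$-lex if it has, respectively preserves, limits of size $<\kappa$. A functor between $\kappa$-lex abelian categories is $\kappa$-regular if it is $\kappa$-lex and preserves epimorphisms. A locally presentable abelian category is a Grothendieck category if its directed colimits are exact.
\end{definition}

We write $\widehat c$ for the representable functor $\C(c,-)$.

\begin{proposition}\label{lex}
Let $\C$ be a small $\kappa$-lex abelian category. Then $\Lex_\kappa(\C,\Ab)$ is abelian and locally $\kappa$-presentable, its limits and $\kappa$-directed colimits are pointwise, and $c\mapsto\widehat c$ is exact on $\C^{op}$. Each monomorphism is a $\kappa$-directed colimit of monomorphisms between representables, and likewise for epimorphisms.

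Every locally presentable abelian category is of this form for some $\kappa$ and $\C$.
\end{proposition}

\begin{proof}
As $\C$ is additive, the category is equivalent to $\Lex_\kappa(\C,\Set)$, the free completion of $\C^{op}$ under $\kappa$-directed colimits. So it is locally $\kappa$-presentable, and the Yoneda embedding preserves limits and $\kappa$-small colimits. Every arrow $f$ is a $\kappa$-directed colimit of arrows $f_i$ between representables, and such colimits commute with kernels and cokernels. Hence the map from the coimage of $f$ to its image is a colimit of isomorphisms. If $f$ is monic, it is the colimit of the inclusions of the images of the $f_i$. The case of epimorphisms is similar.

For the last claim choose $\kappa$ so that the category is locally $\kappa$-presentable and its kernel functor preserves $\kappa$-presentable objects \cite[2.19]{ar}. Take for $\C$ the opposite of the category of these objects.
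\end{proof}

\begin{remark}
A map of lex functors is called elementary if its naturality squares at monomorphisms are pullbacks. Every mono of $\C$ is a kernel, so the elementary maps in $\Lex_\kappa(\C,\Ab)$ are just the monomorphisms (cf.\ \cite{pure}).
\end{remark}

We turn to set theory.

\begin{definition}
An ultrafilter on $I$ is $\theta$-indecomposable if every function $I\to\theta$ is bounded on some member of the ultrafilter. We write $\mathrm U(\theta)$ for the statement: there is a $\kappa$ such that every $\kappa$-complete filter extends to a $\theta$-indecomposable ultrafilter.
\end{definition}

An ultrafilter is $\omega$-indecomposable iff it is countably complete. So $\mathrm U(\omega)$ says precisely that there is an $\omega_1$-strongly compact cardinal \cite{bm}. Recall that an uncountable $\kappa$ is strongly compact if every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. Such a $\kappa$ witnesses $\mathrm U(\theta)$ for all $\theta<\kappa$.

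A stationary set $S\subseteq\mu$ reflects if $S\cap\gamma$ is stationary in $\gamma$ for some $\gamma<\mu$ of uncountable cofinality. About the square principles of Jensen ($\square_\nu$) and Todor\v cevi\'c ($\square(\mu)$) we need only the following.

\begin{theorem}\label{settheory}
Let $\nu$ be an uncountable cardinal.
\begin{itemize}
\item[i)] If $V=L$ then $\square_\nu$ holds \cite{jensen}.
\item[ii)] $\square_\nu$ implies $\square(\nu^+)$. It also implies that every stationary subset of $\nu^+$ has a stationary subset which does not reflect \cite{cfm}.
\item[iii)] If $\square_\nu$ fails at a singular strong limit $\nu$, then the axiom of determinacy holds in $L(\mathbb R)$ \cite{steel}.
\item[iv)] If $\square(\mu)$ holds and $\theta<\mu$, then there is a map $d:[\mu]^2\to\theta$ which is unbounded on $[H]^2$ for every unbounded $H\subseteq\mu$, and satisfies
\[
d(\alpha,\beta)\le\max\{d(\alpha,\gamma),d(\beta,\gamma)\}\qquad(\alpha<\beta<\gamma<\mu).
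\]
This is obtained from the indexed square sequences of \cite{ll}, see \cite{lr}.
\end{itemize}
\end{theorem}

\section{Injectivity in terms of operations}

\begin{definition}
Let $E$ be an object of an additive category with products. An operation of arity $I$ is a map $\varphi:E^I\to E$. For $S\subseteq I$ let $\Delta_S:E\to E^I$ be the map whose components are $id_E$ on $S$ and $0$ elsewhere. The measure of $\varphi$ is the function
\[
m:\mathcal P(I)\to\End(E),\qquad m(S)=\varphi\circ\Delta_S .
\]
It is finitely additive. The endomorphisms $m(\{i\})$ are the coefficients of $\varphi$.
\begin{itemize}
\item[i)] $\varphi$ is a summation if all its coefficients are $1=id_E$. The object $E$ is summable if it has summations of all arities.
\item[ii)] For a filter $F$ on $I$, $\varphi$ is an $F$-limit if $m(I)=1$ and $\varphi$ factors through the projection $E^I\to E^T$ for each $T\in F$. The object $E$ is $\lambda$-algebraically compact if it has an $F$-limit for every $\lambda$-complete filter $F$.
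\end{itemize}
\end{definition}

Note that the measure of an $F$-limit satisfies $m(S\cap T)=m(S)$ whenever $T\in F$.

A module is summable iff it is pure-injective \cite[Theorem 7.1]{jl}. The categorical version of this fact is:

\begin{theorem}[\cite{ps}]\label{ab5}
Let $\A$ be a complete and cocomplete abelian category with an injective cogenerator $E$. Directed colimits are exact in $\A$ iff $E$ is summable.
\end{theorem}

\begin{remark}\label{cogen}
A locally $\lambda$-presentable abelian category with enough injectives has an injective cogenerator. Indeed, embed the coproduct of all quotients of $\lambda$-presentable objects in an injective $E$. Any $X\ne0$ contains a nonzero such quotient, and its embedding in $E$ extends to $X$.

An injective cogenerator $E$ has a summation of arity $I$ iff the canonical map $E^{(I)}\to E^I$ is monic. If it is monic, extend the codiagonal along it. Conversely, given a summation, every map $E^{(I)}\to E$ factors through $E^I$, so the kernel has no nonzero map to $E$.
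\end{remark}

In a locally $\lambda$-presentable category the $\lambda$-pure maps are the $\lambda$-directed colimits of split monos, and they are monic \cite[2.29, 2.30]{ar}. An object is $\lambda$-pure-injective if it is injective with respect to these maps.

\begin{proposition}\label{injcompact}
In a locally $\lambda$-presentable additive category every $\lambda$-pure-injective object is $\lambda$-algebraically compact. In particular this holds for every injective object.
\end{proposition}

\begin{proof}
Let $F$ be a $\lambda$-complete filter on $I$. The objects $E^T$ for $T\in F$ form a $\lambda$-directed diagram with the projections as transition maps. The diagonals $E\to E^T$ are split monos, so $E\to\mathrm{colim}_TE^T$ is $\lambda$-pure and has a retraction. Its composite with $E^I\to\mathrm{colim}_TE^T$ is an $F$-limit.
\end{proof}

For functors there is a converse. Here an operation is a family of homomorphisms $\varphi_c:(Ec)^I\to Ec$, natural in $c$.

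\begin{theorem}\label{injchar}
Let $\C$ be a small $\kappa$-lex abelian category. An object $E$ of $\Lex_\kappa(\C,\Ab)$ is injective iff it is $\kappa$-regular and $\kappa$-algebraically compact.
\end{theorem}

\begin{proof}
An epi $d\to c$ gives a mono $\widehat c\to\widehat d$. Hence injective functors preserve epis, and they are $\kappa$-algebraically compact by Proposition \ref{injcompact}.

For the converse, write a mono $X\to Y$ as the colimit of monos $\widehat{c_i}\to\widehat{d_i}$ over a $\kappa$-directed poset $D$. These come from epis $q_i:d_i\to c_i$. We need that
\[
\Hom(Y,E)=\lim Ed_i\longrightarrow\lim Ec_i=\Hom(X,E)
\]
is surjective. Let $(x_i)$ be a compatible family, and choose any $y_j\in Ed_j$ over $x_j$. For $j\ge i$ let $y_{j,i}$ be the image of $y_j$ in $Ed_i$, and put $y_{j,i}=0$ otherwise. The sets $\{j:j\ge i\}$ generate a $\kappa$-complete filter $F$ on $D$. Take an $F$-limit $\varphi$ and set
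\[
z_i=\varphi_{d_i}\big((y_{j,i})_{j\in D}\big).
\]
The operation $\varphi$ is natural and depends only on the entries with $j\ge i$. So the family $(z_i)$ is compatible. Moreover $Eq_i(z_i)$ is the value of $\varphi$ on the constant family $x_i$, which is $x_i$.
\end{proof}

\section{Counterexamples to (G) need large cardinals}

Until Theorem \ref{main1} we fix an additive category with products and an object $E$ which is $\lambda$-algebraically compact but not summable. We write $R=\End(E)$. Let $\theta$ be the least cardinal for which $E$ has no summation of arity $\theta$.

The cardinal $\theta$ is infinite, as finite products are biproducts. It is regular: if it were partitioned into fewer than $\theta$ sets of size $<\theta$, we could first sum over each piece and then sum the results. We put $\rho=|R|^\theta$.

\begin{definition}
A sequence in $R^\theta$ is null if it is the sequence of coefficients of an operation $E^\theta\to E$.
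\end{definition}

Null sequences form an additive subgroup of $R^\theta$, and the constant sequence $1$ is not null. The next proposition is the continuity property of measures mentioned in the introduction.

\begin{proposition}\label{null}
Let $m$ be the measure of an operation $\varphi$ of arity $I$. Let $(S_\xi)_{\xi<\theta}$ be subsets of $I$ such that each $i\in I$ lies in $S_\xi$ for fewer than $\theta$ many $\xi$. Then $(m(S_\xi))_{\xi<\theta}$ is null.

Moreover, $\theta<\lambda$.
\end{proposition}

\begin{proof}
Put $Z_i=\{\xi:i\in S_\xi\}$. By the minimality of $\theta$ there is a summation $E^{Z_i}\to E$. Let $u:E^\theta\to E^I$ be the map whose $i$-th component is the projection to $E^{Z_i}$ followed by this summation. Then $u\circ\Delta_{\{\xi\}}=\Delta_{S_\xi}$, so the $\xi$-th coefficient of $\varphi\circ u$ is $m(S_\xi)$.

If $\theta\ge\lambda$, the sets $S_\xi=\theta\setminus\xi$ generate a $\lambda$-complete filter $F$ on $\theta$. For an $F$-limit all of them have measure $1$. The first part would then make the constant sequence $1$ null.
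\end{proof}

From this we derive a purely combinatorial compactness statement.

\begin{theorem}\label{compact}
Let $X$ be a set and $d:[X]^2\to\theta$. Assume that for each $s\subseteq X$ of size $<\lambda$ there is a function $f_s:s\to\theta$ with
\[
d(x,y)\le\max\{f_s(x),f_s(y)\}\qquad\text{for all distinct }x,y\in s .
\]
Then $X$ is the union of at most $\rho$ sets, on each of which $d$ is bounded below $\theta$.
\end{theorem}

\begin{proof}
Let $I$ be the set of subsets of $X$ of size $<\lambda$. The sets $I_x=\{s:x\in s\}$ generate a $\lambda$-complete filter $F$ on $I$. Let $m$ be the measure of an $F$-limit. For $x\in X$ and $\xi<\theta$ put
\[
S_\xi(x)=\{s\in I_x:f_s(x)\le\xi\},
\]
and colour $x$ by the sequence $(m(S_\xi(x)))_{\xi<\theta}$. There are at most $\rho$ colours.

We claim that for each $x$ there is a $\xi(x)<\theta$ such that $d(x,y)\le\xi(x)$ for every $y\ne x$ of the same colour. Otherwise, for each $\xi<\theta$ choose $y_\xi$ with the colour of $x$ and with $d(x,y_\xi)>\xi$. Consider the sets
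\[
T_\xi=\{s\in I_x:f_s(x)>\xi\},\qquad T'_\xi=I_x\cap S_\xi(y_\xi).
\]
If $s\in T'_\xi$, then $\xi<\max\{f_s(x),f_s(y_\xi)\}$ while $f_s(y_\xi)\le\xi$. Therefore $T'_\xi\subseteq T_\xi$. A given $s$ belongs to $T_\xi$ only for $\xi<f_s(x)$. So by Proposition \ref{null} both $(m(T_\xi))_\xi$ and $(m(T'_\xi))_\xi$ are null.

On the other hand $I_x\in F$, and $y_\xi$ has the colour of $x$. Hence
\[
m(T'_\xi)=m(S_\xi(y_\xi))=m(S_\xi(x))=1-m(T_\xi).
\]
So the sum of the two null sequences is constantly $1$. This contradiction proves the claim.

It remains to partition $X$ according to the colour of $x$ and the value of $\xi(x)$. This gives at most $\rho\cdot\theta=\rho$ pieces.
\end{proof}

\begin{theorem}\label{consequences}
\begin{itemize}
\item[i)] $\lambda>\aleph_1$.
\item[ii)] If $\mu\ge\lambda$ and $\mu>\rho$, then every stationary subset of $\mu$ consisting of ordinals of cofinality $\theta$ reflects.
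\item[iii)] If $\mu\ge\lambda$ and $\mu>\rho$, then $\square(\mu)$ fails.
\end{itemize}
\end{theorem}

\begin{proof}
$i)$ Otherwise $\theta=\omega$ and $\lambda=\aleph_1$, since $\theta<\lambda$. Take a cardinal $\nu\ge\rho$ of cofinality $\omega$, and let $X$ be the set of functions $\omega\to\nu$. Then $|X|>\nu$. Let $d(x,y)$ be the least $n$ with $x(n)\ne y(n)$. On a countable set $s=\{x_0,x_1,\dots\}$ we can take $f_s(x_k)=\max_{j<k}d(x_j,x_k)$, so Theorem \ref{compact} applies. But if $d\le n$ on a set, then its members are determined by their first $n+1$ values. Such a set has size at most $\nu$, so $|X|\le\nu$, a contradiction.

$ii)$ Suppose that $S$ is such a set and does not reflect. For each $\delta\in S$ fix a strictly increasing cofinal map $\eta_\delta:\theta\to\delta$. For distinct $\delta,\delta'\in S$ put
\[
d(\delta,\delta')=\sup\{\xi+1:\eta_\delta(\xi)=\eta_{\delta'}(\xi)\}<\theta .
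\]

We recall the standard fact that for all $\alpha<\gamma<\mu$ there is $f:S\cap(\alpha,\gamma]\to\theta$ such that the tails $\{\eta_\delta(\xi):\xi\ge f(\delta)\}$ are pairwise disjoint and lie above $\alpha$. The proof is by induction on $\gamma$, and successor steps are trivial. If $\gamma$ is a limit, it has a club subset disjoint from $S$. This club cuts $S\cap(\alpha,\gamma)$ into intervals covered by the induction hypothesis, and we take the union of the resulting functions. If $\gamma\in S$, choose a tail of $\eta_\gamma$ above $\alpha$, and shrink every other tail so that it misses the range of $\eta_\gamma$. This is possible because $\eta_\gamma$ has fewer than $\theta$ values below any $\delta<\gamma$.

Such an $f$ satisfies $d(\delta,\delta')\le\max\{f(\delta),f(\delta')\}$. Subsets of $S$ of size $<\lambda$ are bounded in $\mu$, so Theorem \ref{compact} applies to $S$. As $\rho<\mu$, there is a stationary $S'\subseteq S$ on which $d$ is bounded by some $\xi<\theta$. By Fodor's lemma two elements $\delta,\delta'$ of $S'$ satisfy $\eta_\delta(\xi)=\eta_{\delta'}(\xi)$. Then $d(\delta,\delta')>\xi$, a contradiction.

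$iii)$ Suppose $\square(\mu)$ holds, and take $d$ from Theorem \ref{settheory} iv). Given $s\subseteq\mu$ of size $<\lambda$, choose $\gamma>\sup s$ and put $f_s(\alpha)=d(\alpha,\gamma)$. Theorem \ref{compact} covers $\mu$ by $\rho$ sets on which $d$ is bounded. One of them is unbounded in $\mu$, contrary to the choice of $d$.
\end{proof}

When there are few endomorphisms, the measures yield actual ultrafilters.

\begin{theorem}\label{finite}
Assume that $R$ is finite. Then every $\lambda$-complete filter extends to a $\theta$-indecomposable ultrafilter.
\end{theorem}

\begin{proof}
Let $J$ be the set of those $r\in R$ for which the constant sequence $r$ is null. It is an additive subgroup with $1\notin J$. Let $F$ be a $\lambda$-complete filter on $I$, and let $m$ be the measure of an $F$-limit. Put
\[
\mathcal J=\{S\subseteq I:\ m(S')\in J\text{ for all }S'\subseteq S\}.
\]
By finite additivity $\mathcal J$ is an ideal. It contains the complements of the members of $F$, and it does not contain $I$. Let $U$ be an ultrafilter containing the complements of all members of $\mathcal J$. Then $U$ extends $F$.

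Given $g:I\to\theta$, it suffices to show that $\{i:g(i)>\xi\}\in\mathcal J$ for some $\xi$. If not, choose $S_\xi\subseteq\{i:g(i)>\xi\}$ with $m(S_\xi)\notin J$ for each $\xi<\theta$. By Proposition \ref{null} the $m(S_\xi)$ are the coefficients of an operation. As $R$ is finite, some $r\notin J$ occurs among them $\theta$ times. Restricting the operation to those coordinates shows that $r\in J$, a contradiction.
\end{proof}

We can now prove the first half of our main result.

\begin{theorem}\label{main1}
Let $\A$ be a locally presentable abelian category with enough injectives which is not a Grothendieck category. Then:
\begin{itemize}
\item[i)] $\A$ is not locally $\aleph_1$-presentable;
\item[ii)] there is a $\theta$ such that for all sufficiently large regular $\mu$, every stationary subset of $\mu$ consisting of ordinals of cofinality $\theta$ reflects;
\item[iii)] $\square(\mu)$ fails for all sufficiently large regular $\mu$;
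\item[iv)] $V\ne L$, and the axiom of determinacy holds in $L(\mathbb R)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\A$ be locally $\lambda$-presentable. By Remark \ref{cogen} it has an injective cogenerator $E$. This object is $\lambda$-algebraically compact by Proposition \ref{injcompact}, and it is not summable by Theorem \ref{ab5}. So Theorem \ref{consequences} gives i), ii) and iii). By Theorem \ref{settheory} ii), either of ii) and iii) implies that $\square_\nu$ fails for all sufficiently large $\nu$. Now iv) follows from Theorem \ref{settheory} i) and iii).
\end{proof}

\section{Large cardinals give counterexamples to (G)}

We will find one injective $\kappa$-regular functor which is not summable. The following proposition then turns it into a cogenerator. Its point is that the localization stays locally presentable, although directed colimits are not assumed to be exact.

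\begin{proposition}\label{localize}
Let $E$ be an injective object of a locally presentable abelian category $\mathcal B$. There is a full reflective subcategory $\A\subseteq\mathcal B$ which is abelian and locally presentable, and in which $E$ is an injective cogenerator.
\end{proposition}

\begin{proof}
As $E$ is injective, $\mathcal S=\{S:\Hom(S,E)=0\}$ is a Serre subcategory. Call an object closed if it is orthogonal to every map whose kernel and cokernel lie in $\mathcal S$. Let $\A$ be the full subcategory of closed objects. It contains all powers of $E$.

For $X\in\mathcal B$ let $tX$ be the kernel of $X\to E^{\Hom(X,E)}$. Every map $tX\to E$ extends to $X$, so it is zero. Hence $tX$ is the largest subobject of $X$ lying in $\mathcal S$. If $tX=0$, then $X$ embeds in a power of $E$, which is closed. These two properties are Gabriel's criterion for a Serre subcategory of an abelian category to be localizing \cite[III.2]{gabriel}. Thus $\A$ is reflective and equivalent to the abelian category $\mathcal B/\mathcal S$, and each unit $X\to LX$ has its kernel and cokernel in $\mathcal S$.

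The inclusion of $\A$ preserves monos, so $E$ is injective in $\A$. A closed object $X$ has $tX=0$, so $E$ is a cogenerator of $\A$.

Let $\mathcal B$ be locally $\kappa$-presentable. Consider the inclusions $K\hookrightarrow G$ where $G$ is $\kappa$-presentable and $G/K\in\mathcal S$. Up to isomorphism they form a set. We show that an object $X$ orthogonal to all of them is closed. Then $\A$ is a small-orthogonality class, and hence locally presentable \cite[1.39, 1.40]{ar}.

Uniqueness of extensions gives $\Hom(G/K,X)=0$ for each such inclusion. The image of any map $G\to tX$ with $G$ $\kappa$-presentable is such a $G/K$. So $tX=0$ and $X\to LX$ is monic. Now take $g:G\to LX$ with $G$ $\kappa$-presentable, and let $K$ be the preimage of $X$. Then $G/K$ embeds in $LX/X$, so it lies in $\mathcal S$. Hence $g|_K$ extends to some $g':G\to X$. The difference $g-g'$ factors through a map $G/K\to LX$, which is zero because $LX$ is closed. So every such $g$ lands in $X$, and $X=LX$.
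\end{proof}

\begin{theorem}\label{example}
Assume $\mathrm U(\theta)$. There is a locally presentable abelian category with an injective cogenerator $E$ such that $\End(E)=\mathbb F_2$ and the canonical map $E^{(\theta)}\to E^\theta$ is not monic. In particular it has enough injectives and is not a Grothendieck category.
\end{theorem}

\begin{proof}
Let $\kappa$ witness $\mathrm U(\theta)$ and write $k=\mathbb F_2$. In this proof $U$ ranges over the $\theta$-indecomposable ultrafilters on arbitrary sets $I$. Since $k$ is finite, each $U$ gives a linear map $\lim_U:(k^X)^I\to k^X$ for every set $X$, computed coordinatewise. Call a subspace of $k^X$ stable if it is closed under all these maps.

If $W\subseteq V\subseteq k^X$ are stable, we get induced linear maps
\[
\textstyle\lim_U:(V/W)^I\to V/W .
\]
They send a constant family to its value. Their value on a family depends only on its restriction to any member of $U$.

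Let $\mathcal L$ be the category of all such quotients $V/W$ and of the linear maps commuting with every $\lim_U$. The kernel of a morphism is closed under these operations. So is its image, since we can choose preimages and take their limit. Thus kernels and cokernels are again objects of $\mathcal L$, and a bijective morphism is invertible. The product of the $V_j/W_j$ is $\prod V_j/\prod W_j$, formed over the disjoint union of the sets $X_j$. Hence $\mathcal L$ is abelian and has products, and its forgetful functor to $\Ab$ is exact and preserves products.

The forgetful functor is represented by $k$. Indeed, every family in $k$ is constant on a member of $U$, so every linear map from $k$ to an object of $\mathcal L$ is a morphism.

Let $B\subseteq k^\theta$ be the subspace of vectors with bounded support. It is stable: given a family $(v_i)$ in $B$, choose $g(i)<\theta$ bounding the support of $v_i$. On some member of $U$ the function $g$ is bounded by a single $\xi<\theta$. Then $\xi$ bounds the support of $\lim_Uv_i$.

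Let $\C\subseteq\mathcal L$ be a small full subcategory containing $k$, $k^\theta$ and $B$, and closed under kernels, cokernels and products of size $<\kappa$. It is $\kappa$-lex and abelian. Let $E=\widehat k\in\Lex_\kappa(\C,\Ab)$ be the forgetful functor. It is $\kappa$-regular, and $\End(E)=k$ by the Yoneda lemma.

Given a $\kappa$-complete filter $F$, extend it to a $\theta$-indecomposable ultrafilter $U$. By the definition of morphisms, $\lim_U$ is a natural transformation $E^I\to E$, and it is an $F$-limit. So $E$ is injective by Theorem \ref{injchar}.

Suppose that $\sigma:E^\theta\to E$ is a summation. Apply $\sigma_B$ to the family $(e_\xi)_{\xi<\theta}$ of unit vectors, and call the result $v\in B$. The projection $B\to k$ to the $\zeta$-th coordinate is a morphism of $\C$. It sends our family to the one with a single entry $1$ at $\zeta$. By naturality $v(\zeta)=1$ for every $\zeta<\theta$, so $v\notin B$, a contradiction.

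Finally apply Proposition \ref{localize} to $E$. The resulting subcategory is full and closed under products. So $E$ has the same endomorphisms there, and still has no summation of arity $\theta$. Remark \ref{cogen} and Theorem \ref{ab5} complete the proof.
\end{proof}

\begin{theorem}\label{main2}
\begin{itemize}
\item[i)] There is a counterexample to $(\mathrm G)$ having an injective cogenerator with finite endomorphism ring iff $\mathrm U(\theta)$ holds for some $\theta$.
\item[ii)] There is a locally presentable abelian category having an injective cogenerator $E$ with $\End(E)$ finite and $E^{(\omega)}\to E^\omega$ not monic iff there is an $\omega_1$-strongly compact cardinal.
\item[iii)] If ZFC is consistent with an $\omega_1$-strongly compact cardinal, then $(\mathrm G)$ is independent of ZFC.
\end{itemize}
\end{theorem}

\begin{proof}
In i) and ii) the category is provided by Theorem \ref{example}. Conversely, the cogenerator of such a category is $\lambda$-algebraically compact for some $\lambda$ (Proposition \ref{injcompact}) and not summable (Theorem \ref{ab5}, Remark \ref{cogen}). Theorem \ref{finite} gives $\mathrm U(\theta)$, where $\theta$ is the least arity without a summation. In case ii) this arity is $\omega$. Statement iii) follows from ii) and Theorem \ref{main1} iv).
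\end{proof}

\section{Applications}

\subsection{Embeddings into powers of a small model}

At a strongly compact cardinal no localization is needed. We get an additive counterpart of \cite[Theorem 5.14]{kanalas}, in which a single injective model suffices.

\begin{theorem}\label{small}
Let $\kappa$ be strongly compact and let $\C$ be a small $\kappa$-lex abelian category. Every $\kappa$-regular $E:\C\to\Ab$ with $|Ec|<\kappa$ for all $c$ is injective in $\Lex_\kappa(\C,\Ab)$. If $E$ is also faithful, then every $\kappa$-lex functor $\C\to\Ab$ has an elementary map to a power of $E$.
\end{theorem}

\begin{proof}
Extend a $\kappa$-complete filter $F$ to a $\kappa$-complete ultrafilter $U$. Every family in $Ec$ is constant on a member of $U$. Taking this constant value is an $F$-limit, so $E$ is injective by Theorem \ref{injchar}.

For the second claim we need $\Hom(X,E)\ne0$ for each $X\ne0$. By injectivity we may assume that $X$ is a quotient of some $\widehat c$. The kernel of $\widehat c\to X$ is the $\kappa$-directed union of its representable subobjects. Hence $X=\mathrm{colim}\,\widehat{c_i}$ for a $\kappa$-codirected family of nonzero subobjects $c_i\subseteq c$, and $\Hom(X,E)=\bigcap_iEc_i$. As $|Ec|<\kappa$, this intersection equals one of the $Ec_i$. It is nonzero because $E$ is faithful.
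\end{proof}

The large cardinal is necessary already for the simplest category. For inaccessible $\kappa$ let $\mathcal V_\kappa$ be a skeleton of the category of $\mathbb F_2$-vector spaces of size $<\kappa$. It is a $\kappa$-regular category in the sense of \cite{makkai}.

\begin{theorem}\label{vect}
Let $\kappa$ be inaccessible. The forgetful functor $E:\mathcal V_\kappa\to\Ab$ is injective in $\Lex_\kappa(\mathcal V_\kappa,\Ab)$ iff $\kappa$ is strongly compact. In that case $\Lex_\kappa(\mathcal V_\kappa,\Ab)$ has both enough injectives and enough projectives, but it is not a Grothendieck category.
\end{theorem}

\begin{proof}
Write $k=\mathbb F_2=\End(E)$. Assume that $E$ is injective, and let $F$ be a $\kappa$-complete filter on $I$. Take an $F$-limit $\varphi$, with measure $m$.

Given a partition $(I_\xi)_{\xi<\nu}$ of $I$ with $\nu<\kappa$, apply $\varphi$ to the family in $k^{(\nu)}$ whose value on $I_\xi$ is $e_\xi$. Call the result $v$. For $T\subseteq\nu$, naturality with respect to the linear form adding up the coordinates in $T$ gives
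\[
m\Big(\bigcup_{\xi\in T}I_\xi\Big)=\sum_{\xi\in T}v(\xi).
\]
So $m(I_\xi)=v(\xi)$ vanishes for all but finitely many $\xi$, and $m$ is additive on disjoint families of size $<\kappa$.

Let $\mathcal J$ be the ideal of sets all of whose subsets have measure $0$. It follows that $\mathcal J$ is $\kappa$-complete and that there is no infinite disjoint family outside $\mathcal J$. Thus $\mathcal P(I)/\mathcal J$ is finite and nontrivial. Any of its atoms determines a $\kappa$-complete ultrafilter extending $F$.

Conversely, if $\kappa$ is strongly compact, then $E$ is an injective cogenerator by Theorem \ref{small}. It has no summation of arity $\omega$, by the argument of Theorem \ref{example} applied to $B=k^{(\omega)}$. Finally, all monos of $\mathcal V_\kappa$ split. So by Proposition \ref{lex} the epis of $\Lex_\kappa(\mathcal V_\kappa,\Ab)$ are pointwise surjective, and the representables are projective.
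\end{proof}

\subsection{\texorpdfstring{$\lambda$}{lambda}-pure-injective modules}

Section 4 used nothing but additivity and products, so it also applies to relative notions of injectivity. The following should be compared with the results of \cite{cs}, which concern modules and assume that $0^\sharp$ does not exist.

\begin{corollary}
Let $E$ be a $\lambda$-pure-injective object in a locally $\lambda$-presentable additive category. Then $E$ is summable in each of the following cases:
\begin{itemize}
\item[i)] $\lambda\le\aleph_1$;
\item[ii)] $\square(\mu)$ holds for arbitrarily large regular $\mu$;
\item[iii)] the axiom of determinacy fails in $L(\mathbb R)$.
\end{itemize}
In particular, in these cases every $\lambda$-pure-injective module is pure-injective.
\end{corollary}

\begin{proof}
Combine Proposition \ref{injcompact} with Theorem \ref{consequences}. By Theorem \ref{settheory}, iii) implies ii).
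\end{proof}

Large cardinals make small models injective, but they cannot provide injective extensions for all models. The proof below uses Walker's groups. Groups of large Ulm length were used for related purposes in \cite[Appendix C]{neeman} and \cite{bs}.

\begin{proposition}\label{walker}
For every uncountable $\lambda$ there is an abelian group with no $\lambda$-pure map to a $\lambda$-pure-injective group.
\end{proposition}

\begin{proof}
Fix a prime $p$. For an ordinal $\beta$, the group $P_\beta$ is generated by the finite strictly decreasing sequences of ordinals starting with $\beta$. Multiplication by $p$ deletes the last entry of a sequence, and it kills $x_\beta=(\beta)$. By \cite{walker}, $p^\beta P_\beta$ is cyclic of order $p$ with generator $x_\beta$. For $\beta\le\gamma$, changing the first entry gives a map of pointed groups $(P_\beta,x_\beta)\to(P_\gamma,x_\gamma)$.

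Up to isomorphism there is only a set of pointed groups of size $<\lambda$. So there is an $\alpha$ such that each of them which maps to some $(P_\beta,x_\beta)$ also maps to $(P_\alpha,x_\alpha)$. Suppose that $u:P_\alpha\to E$ is $\lambda$-pure and that $E$ is $\lambda$-pure-injective.

Fix $\beta$. For each subgroup $A\subseteq P_\beta$ of size $<\lambda$ containing $x_\beta$, the map $P_\alpha\to P_\alpha\sqcup_{\mathbb Z}A$ to the pushout identifying $x_\alpha$ with $x_\beta$ is a split mono. The $\lambda$-directed colimit of these maps is $P_\alpha\to P_\alpha\sqcup_{\mathbb Z}P_\beta$, so $u$ extends along it. Hence $u(x_\alpha)\in p^\beta E$.

This holds for every $\beta$, and the chain $p^\beta E$ stabilizes at a $p$-divisible subgroup. Thus the countable system $y_0=u(x_\alpha)$, $py_{n+1}=y_n$ is solvable in $E$. By $\lambda$-purity the same system with $y_0=x_\alpha$ is solvable in $P_\alpha$. Then $x_\alpha\in p^{\alpha+1}P_\alpha=0$, a contradiction.
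\end{proof}

\begin{question}
What is the exact strength of the failure of $(\mathrm G)$ when the endomorphism ring is arbitrary? Does it imply that $\mathrm U(\theta)$ holds for some $\theta$ in some forcing extension?
\end{question}

\begin{question}
By Theorem \ref{main1} a counterexample to $(\mathrm G)$ is never locally $\aleph_1$-presentable. What is the least $\lambda$ for which a locally $\lambda$-presentable counterexample is consistent?
\end{question}

\begin{question}
Does Proposition \ref{walker} hold, in ZFC, for the modules over every ring which is not pure semisimple?
\end{question}

\end{document}
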